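\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dq}{/\!\!/}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}

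\title[Monodromy groups in factorizations]{Uniqueness of monodromy groups in factorizations of maps between curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cover of curves may be a composition of indecomposable covers in several ways. We determine all finite groups $A$ with the following property: whenever the monodromy group of a cover has a transitive subgroup isomorphic to $A$, the monodromy groups of its indecomposable factors are unique up to order. These are the nilpotent groups which avoid an explicit list of sections, consisting of one $p$-group for each prime $p$ and two further groups of orders $27$ and $32$. The property was known for Dedekind groups. The two further groups show that it can fail for quasi-Hamiltonian groups, which answers a question of Kreso and Zieve. We also extend their theorem on degrees and automorphism groups to a class which includes, for $p\ge 13$, every $p$-group of nilpotency class at most $p-3$.
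\end{abstract}

\maketitle

\section{Introduction}

By a cover $\phi\colon C\to D$ of curves over a field $K$ we mean a nonconstant separable $K$-morphism of smooth, projective, geometrically irreducible curves. A \emph{complete decomposition} of $\phi$ is an expression $\phi=\phi_n\circ\dots\circ\phi_1$ in which each cover $\phi_i$ has degree at least $2$ and is not a composition of covers of smaller degree. We write $\Mon(\phi)$ for the monodromy group of $\phi$, a transitive permutation group of degree $\deg\phi$, and $\Aut(\phi)$ for the group of $K$-automorphisms $\mu$ of $C$ with $\phi\circ\mu=\phi$.

Kreso and Zieve \cite[Thm.~1.1]{KZ} proved that $\phi$ determines the degrees and automorphism groups of the $\phi_i$, up to order, if $\Mon(\phi)$ has a transitive subgroup $A$ which is \emph{quasi-Hamiltonian} (any two subgroups permute). They obtained the same conclusion for the groups $\Mon(\phi_i)$ if $A$ is \emph{Dedekind} (every subgroup is normal). They asked whether the second conclusion holds for quasi-Hamiltonian groups, and whether the first holds for a larger class \cite[Remarks~5.9 and~6.7]{KZ}. We strengthen both parts of their theorem as follows.

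\begin{theorem}\label{main}
Let $\phi=\phi_n\circ\dots\circ\phi_1=\psi_m\circ\dots\circ\psi_1$ be two complete decompositions of a cover of curves over a field $K$. Suppose that $\Mon(\phi)$ has a transitive admissible subgroup $A$. Then $m=n$, and there is a permutation $\pi$ of $\{1,\dots,n\}$ with the following properties. For every $i$ we have $\deg\phi_i=\deg\psi_{\pi(i)}$ and $\Aut(\phi_i)\cong\Aut(\psi_{\pi(i)})$. Moreover $\Mon(\phi_i)\cong\Mon(\psi_{\pi(i)})$ as permutation groups, except possibly when
\begin{enumerate}
\item $\deg\phi_i$ is a power of $9$ and $\Mod_{27}$ is a section of $A$, or
\item $\deg\phi_i$ is a power of $2$ and $\Mod_{16}\times C_2$ is a section of $A$.
\end{enumerate}
\end{theorem}

Here a section is a quotient of a subgroup, $\Mod_{27}$ is the nonabelian group $C_9\rtimes C_3$, and $\Mod_{16}=C_8\rtimes C_2$ with the involution acting as the fifth power. For a prime $p$ put
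\[
J_p:=\F_p^{\,k_p}\rtimes C_p,\qquad\text{where}\qquad
k_p:=\begin{cases}2&\text{if }p\le 11,\\ p-2&\text{if }p\ge 13,\end{cases}
\]
and a generator of $C_p$ acts as a single Jordan block. Thus $J_2$ is the dihedral group $D_8$ of order $8$, and $J_3,J_5,J_7,J_{11}$ are Heisenberg groups. We call a finite group \emph{admissible} if it is nilpotent and none of the $J_p$ is a section of it. We call it \emph{strongly admissible} if in addition neither $\Mod_{27}$ nor $\Mod_{16}\times C_2$ is a section. Quasi-Hamiltonian groups are admissible, and Dedekind groups are strongly admissible.

For monodromy groups, no weaker hypothesis on the abstract group $A$ is possible.

\begin{theorem}\label{iff}
For a finite group $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is strongly admissible;
\item if the monodromy group of a cover of curves has a transitive subgroup isomorphic to $A$, then all complete decompositions of the cover have the same multiset of monodromy groups.
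\end{enumerate}
If \emph{(1)} fails, then \emph{(2)} fails for a cover of $\mathbb{P}^1$ over $\C$ of degree $|A|$, even when monodromy groups are compared only as abstract groups.
\end{theorem}

Both $\Mod_{27}$ and $\Mod_{16}\times C_2$ are quasi-Hamiltonian. So the first question of Kreso and Zieve has a negative answer, and these two groups are the only obstructions. For instance, there is a cover of degree $27$ with a transitive subgroup $\Mod_{27}$ which has one complete decomposition with monodromy groups $\PGaL_2(8),C_3$ and another with monodromy groups $C_3,\PSL_2(8)$.

Since $J_p$ has nilpotency class $k_p$, we obtain a criterion which is easy to check.

\begin{corollary}
If $\Mon(\phi)$ has a transitive nilpotent subgroup of class at most $c$, and every prime factor of $\deg\phi$ is at least $\max(13,c+3)$, then all complete decompositions of $\phi$ have the same multiset of monodromy groups. For $c\ge2$, this fails in some $p$-power degree for each prime $p<\max(13,c+3)$.
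\end{corollary}

For example, let $f$ be a separable polynomial of $p$-power degree in characteristic $p\ge13$. A wild inertia group over $\infty$ is transitive, so the corollary applies when this group has class at most $p-3$. Note also that quasi-Hamiltonian groups are metabelian, while strongly admissible groups have unbounded derived length.

The subject begins with Ritt's theorem \cite{Ritt} on the degrees of the factors of a complex polynomial, where $A$ is cyclic. Uniqueness of degrees was extended to abelian $A$ by M\"uller \cite{Mu} and to quasi-Hamiltonian $A$ by Kuperberg and Zieve \cite{KuZ}. Uniqueness of monodromy groups was proved for polynomials in \cite{Mu,ZM}, and for Dedekind $A$ by Muzychuk and Pakovich \cite{MP} as well as in \cite{KZ}. The papers \cite{KuZ,MP} also treat a different hypothesis, namely a cyclic subgroup with two orbits. For transitive $A$ these arguments use that subgroups of $A$ permute, which is no longer true here. Our proof of Theorem~\ref{main} analyzes primitive groups instead, and unlike those arguments it depends on the classification of finite simple groups.

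The plan of the paper is this. Section~\ref{red} reduces Theorem~\ref{main} to two statements about primitive groups. We prove them for nonabelian socle in Section~\ref{nonab}, and for affine groups in Sections~\ref{aff} and~\ref{comp}. Section~\ref{ex} contains the examples needed for Theorem~\ref{iff}.

\section{Reduction to primitive groups}\label{red}

In this section we deduce Theorem~\ref{main} from the following two results. All groups are finite. Call an integer \emph{exceptional for $A$} if it is a power of $9$ and $\Mod_{27}$ is a section of $A$, or a power of $2$ and $\Mod_{16}\times C_2$ is a section of $A$.

\begin{prop}\label{prim}
Let $G$ be a primitive group on $X$ with a transitive admissible subgroup $A$, and let $x\in X$. Let $W\le G$ contain a nontrivial normal subgroup of $G$ and satisfy $WA_x=G$. Then $W$ is primitive, and $W=G$ unless $|X|$ is exceptional for $A$.
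\end{prop}

\begin{prop}\label{quasi}
Let $G\neq1$ be a permutation group with a transitive admissible subgroup. If every nontrivial normal subgroup of $G$ is transitive, then $G$ is primitive.
\end{prop}

Write $U\dq V$ for the permutation group induced by $U$ on the cosets of a subgroup $V$. Let $H$ be a point stabilizer in $G=\Mon(\phi)$. Complete decompositions of $\phi$ correspond to maximal chains $H=U_0<\dots<U_n=G$, with $\Mon(\phi_i)\cong U_i\dq U_{i-1}$. If this primitive group is regular then it has prime order and is isomorphic to $\Aut(\phi_i)$, and otherwise $\Aut(\phi_i)=1$. For these facts see \cite[Lemmas~2.8 and~5.6, Cor.~6.6]{KZ}.

\begin{proof}[Proof of Theorem~\ref{main}]
Say that two primitive groups \emph{match} if they have the same degree, both or neither are regular, and they are isomorphic as permutation groups unless the degree is exceptional for $A$. We show by induction on $|G:H|$ that if $G=HA$ with $A$ admissible, then the groups attached to any two maximal chains from $H$ to $G$ match in some order. We may assume that $G$ acts faithfully and imprimitively on $G/H$. By Proposition~\ref{quasi} there is $N\trianglelefteq G$ with $H<HN<G$. The inductive hypothesis applies to $(G,HN)$, and to $(HN,H)$ with $A\cap HN$ in place of $A$. So it suffices to match a given maximal chain $(U_i)$ with one passing through $HN$.

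Put $V_i:=H(N\cap U_i)$ and $\Gamma_i:=U_i\dq U_{i-1}$, and consider
\begin{equation}\label{chain}
H=V_0\le\dots\le V_n=HN=U_0N\le\dots\le U_nN=G.
\end{equation}
The group $U_{i-1}(N\cap U_i)$ is either $U_{i-1}$ or $U_i$. In the first case $V_i=V_{i-1}$ and $U_iN\dq U_{i-1}N\cong\Gamma_i$.

In the second case $U_iN=U_{i-1}N$, and $V_i$ is transitive on $U_i/U_{i-1}$ with stabilizer $V_{i-1}$. So $V_i\dq V_{i-1}$ is the image $W$ of $V_i$ in $\Gamma_i$. It contains the image of $N\cap U_i$, a nontrivial normal subgroup of $\Gamma_i$. The group $A\cap U_i$ is transitive on $U_i/U_{i-1}$, and
\[
V_i(A\cap U_{i-1})=(N\cap U_i)H(A\cap U_{i-1})=(N\cap U_i)U_{i-1}=U_i.
\]
By Proposition~\ref{prim}, $W$ is primitive, and $W=\Gamma_i$ unless the degree is exceptional. If $W$ or $\Gamma_i$ is regular then the degree is prime; a transitive nilpotent group of prime degree is regular, so again $W=\Gamma_i$. Thus $W$ matches $\Gamma_i$, and deleting repetitions from \eqref{chain} gives the required chain.
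\end{proof}

We will use two standard facts. First, if $A$ is a transitive nilpotent group of degree $n$, then the underlying set is a product of sets $X_p$ of size $n_p$, and the Sylow $p$-subgroup acts only on $X_p$, faithfully and transitively. Hence each prime factor of $|A|$ divides $n$, and the number of fixed points of a $p$-element is divisible by $n_{p'}$. The action on $X_p$ is regular if $n_p=p$, or if $n_p=4$ and $A$ is admissible.

Second, for $p\le11$ the admissible $p$-groups are exactly the quasi-Hamiltonian ones. By Iwasawa's theorem, these are the Dedekind $p$-groups together with the $p$-groups
\begin{equation}\label{iwa}
A=B\langle g\rangle,\qquad B\text{ abelian},\qquad g^{-1}\beta g=\beta^{1+p^s}\ \text{ for all }\beta\in B,
\end{equation}
where $p^s\ge3$; see \cite[\S2.3]{Sch}. Every subgroup of $B$ is normal in $A$. So a transitive quasi-Hamiltonian $p$-group has cyclic point stabilizers.

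\section{Primitive groups with nonabelian socle}\label{nonab}

In this section we prove Proposition~\ref{quasi}, and Proposition~\ref{prim} for groups which are not affine. The first lemma will also be used for affine groups.

\begin{lemma}\label{cart}
Let an admissible group $A$ act transitively on $X=X_1\times\dots\times X_k$, where all $|X_i|\ge2$, preserving the product structure but possibly permuting the coordinates. Then the stabilizer $A^{(i)}$ of the $i$-th coordinate is transitive on $X_i$ and contains $A_x$ for every $x\in X$.
\end{lemma}

\begin{proof}
After projecting, we may assume that $A$ is transitive on the coordinates. An orbit of $A^{(i)}$ on $X_i$ is carried by $A$ to a well-defined subset of each $X_j$. The product of these subsets is $A$-invariant, which proves the first assertion.

For the second we use induction on $k$, and assume $k>1$. A maximal subgroup $M$ containing $A^{(i)}$ is normal of prime index $p$. Its orbits on the coordinates give $X=Y_1\times\dots\times Y_p$, where $X_i$ is a factor of $Y_1$, and $M$ is transitive on $Y_1$ by the first assertion. If $A_x\le M$ then we conclude by induction. Otherwise pick $b\in A_x\setminus M$. Then $A=M\langle b\rangle$, so $M$ is transitive on $X$. Since $M$ is nilpotent, $Y_1$ has a quotient $Z_1$ of prime size $s$ on which $M$ induces $C_s$. Transport it by $A$ to quotients $Z_j$ of the $Y_j$. On $Z_1\times\dots\times Z_p$ the group $M$ induces all of $C_s^p$, so $A$ induces $C_s\wr C_p$. Nilpotency forces $s=p$. But $J_p$ is a quotient of $C_p\wr C_p$, a contradiction.
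\end{proof}

\begin{lemma}\label{diag}
Let $T$ be a nonabelian simple group and $m\ge2$. Let $A$ be a transitive nilpotent subgroup of $T^m.(\Out(T)\times\Sym_m)$, acting on the cosets of the diagonal in $T^m$. Then $A$ is regular, and if $m=2$ then $A$ interchanges the two factors.
\end{lemma}

\begin{proof}
Suppose that $m=2$ and $A$ normalizes both factors. Then $A$ acts on $T$ by maps $t\mapsto\alpha_1t\alpha_2^{-1}$, where $\alpha_1,\alpha_2\in\Aut(T)$ agree modulo $T$. Its projections $B_1,B_2$ satisfy $T\subseteq B_1B_2$ and $TB_1=TB_2$, so $TB_1=B_1B_2$. This contradicts the Kegel--Wielandt theorem \cite{Keg} that a product of two nilpotent groups is solvable.

Now let $b=(\beta,\sigma)\in A$ be an element of prime order $p$ in the point stabilizer $\Aut(T)\times\Sym_m$. Its number of fixed points is divisible by $|T|_{p'}^{m-1}$. Let $\sigma$ have $f$ fixed points and $c$ cycles of length $p$.

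If $f\ge1$, then normalizing one fixed coordinate to be $1$ shows that $b$ has $|C_T(\beta)|^{f-1}|T|^c$ fixed points. Hence $c=0$ and $|T:C_T(\beta)|$ is a power of $p$. By Kazarin's theorem \cite{Kaz}, an element whose conjugacy class has prime power size lies in the solvable radical. In $T\langle\beta\rangle$ this gives $\beta=1$, a contradiction.

If $f=0$, then a tuple $(t_i)$ represents a fixed point exactly when there is $t\in T$ with $t_{\sigma(i)}=t\beta(t_i)$ for all $i$. So there are $u|T|^{c-1}$ fixed points, where $u$ counts the $t$ with $t\beta(t)\cdots\beta^{p-1}(t)=1$. Therefore $|T|_{p'}^{m-c}\le u\le|T|$. Since $|T|_p^2<|T|$ by \cite[Thm.~3.6]{KLST}, we get $m-c=1$, so $m=2$. Then the kernel of $A\to\Sym_2$ is transitive, which we have excluded.
\end{proof}

For almost simple groups we use the following consequence of the classification of factorizations with a nilpotent factor.

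\begin{theorem}[Burness--Li \cite{BL}]\label{BL}
Suppose that an almost simple primitive group of degree $n$ with socle $T$ has a transitive nilpotent subgroup. Then $T=\Alt_n$, or $T=\PSL_d(q)$ acting on points or hyperplanes, or $(T,n)$ is one of $(\PSL_2(11),11)$, $(M_{11},11)$, $(M_{12},12)$, $(M_{23},23)$, $(M_{24},24)$, $(\PSp_4(3),27)$.
\end{theorem}

\begin{lemma}\label{AS}
Suppose that the transitive subgroup $A$ in Theorem~\ref{BL} is admissible and not regular. Then either $T=\Alt_n$ with $n\ge8$ and the point stabilizers of $A$ lie in $T$, or $T=\PSL_2(8)$, $n=9$ and $A\cong\Mod_{27}$.
\end{lemma}

\begin{proof}
The degree is neither squarefree nor $12$. In $M_{24}$, the group $A$ would centralize a fixed-point-free element of order $3$. The centralizer is $C_3\times\PSL_3(2)$, so $|A|_2=8$ and $A$ would be regular. For $\PSp_4(3)$, the group $A$ would be a full Sylow $3$-subgroup $C_3\wr C_3$, which is not admissible.

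Let $T=\PSL_d(q)$, where $q=r^f$ with $r$ prime. If $r^{fd}-1$ has a primitive prime divisor $s$, then $A$ has a central element of order $s$. Its centralizer in $\PGaL_d(q)$ is a Singer cycle, which is regular. By Zsigmondy's theorem there remain two cases. If $d=2$ and $q$ is a Mersenne prime, then $A$ would be a dihedral Sylow $2$-subgroup of order $2n$, which is not admissible. If $q^d=64$ then $n\in\{9,21,63\}$, and $21$ is squarefree. For $n=63$, the group $A$ centralizes a fixed-point-free element of order $7$, so it lies in $\GL_2(8)$ or $\GL_1(8)^2$; thus $|A|_3\le9$ and $A$ would be regular. For $n=9$, the group $A$ is a Sylow $3$-subgroup of $\PGaL_2(8)$, which is $\Mod_{27}$.

Finally let $T=\Alt_n$, so that $n\ge8$. To show that $A_x$ consists of even permutations we may pass to $X_2$, and so assume that $A$ is a nontrivial $2$-group. Let $M$ be a subgroup of index $2$ containing $A_x$. Let $\chi,\chi'$ be the sign characters of $M$ on its two orbits; they are interchanged by $A$. If $\chi\ne\chi'$ then $A/(\ker\chi\cap\ker\chi')\cong D_8$. Hence $\chi\chi'=1$, as required.
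\end{proof}

\begin{proof}[Proof of Proposition~\ref{prim} for nonabelian socle]
We may assume $A_x\ne1$. By the O'Nan--Scott theorem \cite{LPS}, $G\le G_1\wr\Sym_k$ in product action on $Y^k$ for some $k\ge1$, where one of two things holds. Either $G_1$ is a group as in Lemma~\ref{diag} (this covers the twisted wreath type), or $G_1$ is almost simple and primitive with socle $T$, and $N=T^k$ is the unique minimal normal subgroup of $G$.

By Lemma~\ref{cart}, $A_x$ fixes every coordinate, and some $A^{(i)}$ induces a transitive nonregular subgroup of $G_1$. By Lemma~\ref{diag} the second alternative holds, and $T$ is as in Lemma~\ref{AS}. Since $WA_x=G$, the group $W$ is transitive on the coordinates. It contains $T^k$, and $T$ is primitive and nonregular on $Y$, so $W$ is primitive. If $T=\Alt_n$ then $A_x\le N\le W$, so $W=G$. If $T=\PSL_2(8)$ then $|X|=9^k$ is exceptional for $A$.
\end{proof}

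\begin{proof}[Proof of Proposition~\ref{quasi}]
Let $A$ be the admissible subgroup, $H$ a point stabilizer, $U\ge H$ a maximal subgroup, and $N$ a minimal normal subgroup. Then $G$ is faithful and primitive on $G/U$. Writing $x$ for the point $U$, we have $U=HN_x=HA_x$. We must show that $U=H$, so we may assume $N_x\ne1\ne A_x$. Then $N=T^k$ is as in the previous proof.

If $T=\PSL_2(8)$, then $A$ is a $3$-group and $N_x$ is a normal $3'$-subgroup of $U$. Hence $N_x\le H$ and $U=H$.

If $T=\Alt_n$, then $A_x\le N_x=\Alt_{n-1}^k$, so $N_x=(H\cap N)A_x$. Suppose that $H\cap N$ lies in a maximal subgroup $M$ of $N_x$. Then $A_x$ is transitive on $N_x/M$. By Lemma~\ref{diag}, $M$ is not the preimage of a diagonal in two factors, so it is the preimage of a maximal subgroup of one factor. By Theorem~\ref{BL} its index is $n-1$, or is $15$ with $n=9$. This is impossible, since every prime factor of $|A|$ divides $n$. So again $N_x\le H$.
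\end{proof}

\section{Transitive subgroups of affine groups}\label{aff}

In this section we study how the point stabilizer of an admissible affine group acts on solvable linear groups. A \emph{configuration} $(V,A)$ consists of a nonzero finite $\F_p$-space $V$ and a transitive admissible subgroup $A$ of $\AGL(V)$ with no section $\Mod_{16}\times C_2$. Thus $A$ is a $p$-group. We write $P\le\GL(V)$ for its group of linear parts and $A_0\le P$ for the stabilizer of $0$, and we put $|P:A_0|=p^e$ and $k=k_p$. Throughout this section and the next, $(V,A)$ is a configuration, and for another configuration $(V',A')$ we use the notation $P',A_0'$. Our goal is the following.

\begin{prop}\label{coprime}
If $P$ normalizes a $p'$-subgroup $Q$ of $\GL(V)$, then $A_0$ centralizes $Q$. If $P\le L\le\GL(V)$ with $L$ solvable, then $A_0\le O_p(L)$.
\end{prop}

We first show how to pass to smaller configurations.

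\begin{lemma}\label{sec}\leavevmode
\begin{enumerate}
\item[(a)] Let $A_0\le P_1\le P$ with $|P:P_1|=p^j$, and let $0=V_0<\dots<V_r=V$ be $P_1$-invariant subspaces. For all but at most $j$ values of $i$ there is a configuration $(V_i/V_{i-1},A')$ such that $P'$ lies in the image of $P_1$ and $A_0'$ contains the image of $A_0$.
\item[(b)] If $P$ permutes the nonzero summands of $V=V_1\oplus\dots\oplus V_r$, then $A_0$ preserves each $V_i$. There is a configuration $(V_i,A')$ such that $P'$ is the image of the stabilizer of $V_i$ in $P$, and $A_0'$ contains the image of $A_0$.
\item[(c)] If $P$ normalizes a subfield $F$ of $\End(V)$, then $A_0$ centralizes $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B_i$ be the group of $a\in A$ with linear part in $P_1$ and $a(0)\in V_i$. It acts affinely on $V_i/V_{i-1}$, and the stabilizer of $0$ is $B_{i-1}$. The orbit lengths $|B_i:B_{i-1}|$ are powers of $p$ with product $|V|/p^j$. So at most $j$ of these actions are intransitive.

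(b) This is Lemma~\ref{cart}.

(c) Let $v\ne0$ be fixed by $P$. Then $P$ acts on $Fv\cong F$ by field automorphisms, so it permutes a normal basis. By (a) and (b), $A_0$ fixes this basis.
\end{proof}

The translations in $A$ form a $P$-invariant subspace $X$ of $V$. Since $|X||P|=|A|=|V||A_0|$, its codimension is $e$.

\begin{lemma}\label{trans}\leavevmode
\begin{enumerate}
\item[(a)] Every $b\in A_0$ satisfies $\rk(b-1)^{k-1}\le e$.
\item[(b)] If $p$ is odd, $P$ is cyclic and $A_0\ne1$, then $|P|=p$ and $e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise $(b-1)^{k-1}X\neq0$, so $b$ acts on some subspace $Y$ of $X$ as a Jordan block of size $k$. Then $Y\langle b\rangle/\langle b^p\rangle\cong J_p$.

(b) Suppose that $P=\langle g\rangle$ has order $p^j$ with $j\ge2$. Then $g$ has a Jordan block of size greater than $p^{j-1}$. As $k\le p-1$, we get $\rk(g-1)^k\ge p^{j-1}+1-k>j-1\ge e$. So $g$ acts on some $Y\le X$ as a Jordan block of size $k+1\le p$. If $a\in A$ has linear part $g$, then $a^p$ centralizes $Y$ and $Y\cap\langle a\rangle\le C_Y(a)$. Hence $Y\langle a\rangle/C_Y(a)\langle a^p\rangle\cong J_p$, a contradiction.
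\end{proof}

For $p\le11$ we use \emph{offenders}, that is, nontrivial elementary abelian $p$-subgroups $E$ of $\GL(V)$ with $|E||C_V(E)|\ge|V|$.

\begin{lemma}\label{off}
Suppose that $p\le11$ and $A_0\ne1$.
\begin{enumerate}
\item[(a)] We have $|P||C_V(P)|\ge|V|$, and $P$ contains an offender.
\item[(b)] If $p=2$ and $\dim V\ge4$, then $A$ has an element of order $16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $A_0$ is not normal, $A$ has the form \eqref{iwa}.

(a) The group $X\cap B$ is central in $A$ and has index at most $p$ in $X$. So $|V:C_V(P)|\le p^{e+1}\le|P|$. Choose a nontrivial $E\le P$ minimal subject to $|E||C_V(E)|\ge|V|$. Put $V_0=0$ and $V_{i+1}/V_i=C_{V/V_i}(E)$. If $V_2=V$ then $E$ is elementary abelian. Otherwise pick $v\in V_3\setminus V_2$. By \eqref{iwa}, $[E,E]$ is generated by $p^s$-th powers of elements of $E$. These act trivially on $V_3$ because $p^s\ge3$, so $E$ acts on $V_3$ as an abelian group.

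The map $h\mapsto(h-1)v$ induces a nonzero homomorphism $E\to V_2/V_1$. Let $E_1$ be its kernel and $Y/V_1$ its image. For $h_1\in E_1$ and $h\in E$ we have $(h_1-1)(h-1)v=(h-1)(h_1-1)v=0$. Thus $|E_1||C_V(E_1)|\ge|E_1||Y|=|E||V_1|\ge|V|$. By minimality $E_1=1$, so $E$ is elementary abelian.

(b) Suppose not. As $A$ is nonabelian, $B$ has exponent $8$ and $g$ acts as the fifth power. An involution $b\in A_0$ fails to commute with some $a\in A$. The group $\langle a\rangle\langle b\rangle$ has no section $D_8$, so it is $\Mod_{16}$, which has cyclic center. Since $\Mod_{16}\times C_2$ is not a subgroup of $A$, it follows that $Z(A)$ is cyclic. But $Z(A)$ contains $g^2$ and every element of $B$ of order dividing $4$. Hence $B$ is cyclic and contains $g^2$. This gives $|A|\le16$, whereas $|A|=|V||A_0|\ge32$.
\end{proof}

We need the following cases of the classification of modules with an offender. Here the \emph{heart} for $\Sym_n$ over $\F_p$ is the nontrivial composition factor of the permutation module.

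\begin{theorem}[{see \cite[Thms.~1 and~2]{MS}}]\label{FF}
Let $L\le\GL(V)$ be irreducible and contain an offender.
\begin{enumerate}
\item[(a)] If $L$ is solvable and is a primitive linear group, then $\dim V=2$.
\item[(b)] Suppose that $L$ has an irreducible quasisimple normal subgroup $T$. Then, up to automorphisms of $T$ and with $q$ a power of $p$, one of the following holds: $V$ is the natural module of a classical group $T$ in characteristic $p$; $V$ is the exterior square for $\SL_n(q)$ with $n\ge5$, the spin module for $\mathrm{Spin}_7(q)$, or a half-spin module for $\mathrm{Spin}_{10}^+(q)$; or $p=2$ and $(T,V)$ is $(G_2(q)',\F_q^6)$, $(3.\Alt_6,\F_4^3)$, $(\Alt_7,\F_2^4)$, or $\Alt_n$ on the heart.
\end{enumerate}
\end{theorem}

For $p\ge13$ we use instead a lower bound for the rank in Lemma~\ref{trans}.

\begin{lemma}\label{HH}
Let $p\ge13$, and let $b\in\GL(V)$ have order $p$. If $b$ normalizes but does not centralize a $p'$-group $Q\le\GL(V)$, then $\rk(b-1)^{p-3}\ge\rk(z-1)/p$ for some $z\in Q$ which does not commute with $b$.
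\end{lemma}

\begin{proof}
Take $Q$ minimal. By \cite[Thms.~6.2.2 and~5.3.7]{Gor}, $Q$ has prime power order, $b$ acts irreducibly and nontrivially on $Q/\Phi(Q)$, and $\Phi(Q)$ is central in $Q\langle b\rangle$. Extend scalars to $\overline{\F}_p$. The composition factors of $V$ for $Q\langle b\rangle$ on which $Q$ acts nontrivially have total dimension at least $\rk(z-1)$, for every $z\in Q$. So it suffices to show that on such a factor $U$, of dimension $D$, the rank $\rho$ of $(b-1)^{p-3}$ is at least $D/p$.

If $Q$ is reducible on $U$, then $U$ is induced from $Q$ and $\rho=3D/p$. Otherwise replace $Q$ by its image in $\GL(U)$. Then $Z(Q)$ consists of scalars, so it equals $\Phi(Q)$, and a transversal to it is a basis of $\End(U)$. Conjugation by $b$ permutes the $D^2$ lines spanned by this basis and fixes exactly one. Hence $D\equiv\pm1\pmod p$, so $D\ge p-1$, and the centralizer of $b$ in $\End(U)$ has dimension at most $1+(D^2-1)/p\le D^2/(p-1)$.

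This dimension equals $\sum\mu_j^2$, where $\mu_j$ is the number of Jordan blocks of $b$ of size at least $j$. Since $\mu_1+\dots+\mu_{p-3}=D-\rho$, Cauchy--Schwarz gives $(D-\rho)^2/(p-3)\le D^2/(p-1)$. Thus $\rho\ge D/(p-1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{coprime}]
Take a counterexample to the first assertion with $\dim V$ minimal, and then $|Q|$ minimal. If $QP$ were reducible, then by Lemma~\ref{sec}(a) the $p'$-group $[Q,A_0]$ would act trivially on every composition factor, and so be trivial. Hence $QP$ is irreducible, and $C_P(Q)\le O_p(QP)=1$.

Suppose that $QP$ permutes the summands of a proper direct decomposition of $V$. Let $Q_1$ be the subgroup of $Q$ preserving every summand. Lemma~\ref{sec}(b) gives $[Q,A_0]\le Q_1$ and, by minimality, $[Q_1,A_0]=1$. Then $[Q,A_0]=[Q,A_0,A_0]=1$, a contradiction. So $QP$ is primitive, and each of its abelian normal subgroups spans a field. By Lemma~\ref{sec}(c), $A_0$ centralizes these subgroups. By \cite[Thms.~6.2.2 and~5.3.7]{Gor}, $Q$ is therefore extraspecial, of order $q^{1+2m}$ say, and $P$ acts faithfully and irreducibly on $Q/Z(Q)$.

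If $p\le11$, then $\dim V=2$ by Lemma~\ref{off} and Theorem~\ref{FF}. So $|P|=p$ and $e=0$, contradicting Lemma~\ref{trans}(a).

Let $p\ge13$. Take $b\in A_0$ of order $p$, and $z$ as in Lemma~\ref{HH}. Some commutator $[z,z']$ is a nontrivial element of $Z(Q)$, and so fixes no nonzero vector. Thus $\rk(z-1)\ge\frac12\dim V$, and $e\ge(\dim V)/2p$ by Lemma~\ref{trans}(a). By Lemma~\ref{trans}(b), $P$ is not cyclic, so it has a normal subgroup $C_p\times C_p$. This subgroup has at least $p$ homogeneous components on $Q/Z(Q)$, each with more than $p$ elements. So $D:=q^m$ satisfies $D^2>p^p$, and in particular $D>p^6>2^{22}$. Since $\dim V\ge D$, we obtain
\[
\tfrac12D^{5/6}\le e\le\log_2|\GL_{2m}(q)|\le4(\log_2D)^2,
\]
which is false for $D>2^{22}$.

For the second assertion we must show that $A_0$ acts trivially on each composition factor of $V$ for $L$. By Lemma~\ref{sec}(a) we may assume that $L$ is irreducible. Its Fitting subgroup is then a $p'$-group which contains its centralizer in $L$, so $A_0=1$ by the first assertion.
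\end{proof}

\begin{remark}
The proof of Lemma~\ref{off}(a) adapts the replacement argument of Thompson and Timmesfeld to the nonabelian groups \eqref{iwa}. Computing the dimension of a centralizer in two ways, as in Lemma~\ref{HH}, is the method of Hall and Higman \cite{HH}.
\end{remark}

\section{Components of affine groups}\label{comp}

In this section we complete the proof of Proposition~\ref{prim}. Let $T\le\GL(V)$ be a quasisimple group such that $p$ divides the order of $\overline T:=T/Z(T)$, and such that distinct $P$-conjugates of $T$ commute with one another.

\begin{prop}\label{inner}
The group $A_0$ normalizes $T$, and the group $I$ of automorphisms which it induces on $\overline T$ lies in $\overline T$. No proper subgroup $M$ of $\overline T$ satisfies $MI=\overline T$.
\end{prop}

We first reduce to the case that $T$ is irreducible.

\begin{lemma}\label{one}
The group $A_0$ normalizes $T$. There is a configuration $(V',A')$, where $V'$ is a section of the $TA_0$-module $V$ on which $T$ acts nontrivially and irreducibly, such that $P'$ normalizes the image of $T$ and $A_0'$ contains the image of $A_0$.
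\end{lemma}

\begin{proof}
We use induction on $\dim V$. Let $T=T_1,\dots,T_r$ be the $P$-conjugates of $T$, and let $E$ be their product. An element of $A_0$ which normalizes a nontrivial image of $T$ must normalize $T$, since that image is nonabelian. So by Lemma~\ref{sec}(a) we may assume that $EP$ is irreducible, and by Lemma~\ref{sec}(b) that $V$ is a homogeneous $E$-module. Then $V$ is a homogeneous $T_i$-module with $C_V(T_i)=0$, for each $i$.

Let $P_1=N_P(T)$. Choose a $P_1$-invariant Sylow $p$-subgroup $S_1$ of $T$, and let $S_i\le T_i$ be its $P$-conjugates. Every nonzero $T_i$-submodule $Y$ satisfies
\begin{equation}\label{fix}
0\ne C_Y(S_i)\ne Y.
\end{equation}
Put $Z=C_V(S_1\cdots S_r)$ and $Y_i=C_V(\prod_{j\ne i}S_j)$. By \eqref{fix}, $Y_i\ne Z$. The sum of the spaces $Y_i/Z$ is direct: if $y_j\in Y_j$ and $\sum y_j\in Z$, then $S_i$ fixes $y_i$. Since $P$ permutes these spaces as it permutes the $T_i$, Lemma~\ref{sec}(a),(b) shows that $A_0\le P_1$.

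By \eqref{fix}, the $T$-submodules $V>C_V(S_2)>\dots>C_V(S_2\cdots S_r)>0$ are distinct, so $V$ has length at least $r$ as a $T$-module. The number of simple submodules of a nonzero homogeneous module is prime to $p$. Hence $P_1$ preserves a composition series for $T$. As $|P:P_1|=r$ and $\log_pr<r$, Lemma~\ref{sec}(a) provides $V'$.
\end{proof}

In proving Proposition~\ref{inner} we may now assume that $T$ is irreducible and normalized by $P$, and that $A_0\ne1$. The centralizer of $T$ in $\GL(V)$ is the $p'$-group $F^*$, where $F=\End_T(V)$. So $P$ embeds in $\Aut(\overline T)$, and an element of $P$ which induces an inner automorphism lies in $T$. By Lemma~\ref{sec}(c), $A_0$ is $F$-linear.

\begin{proof}[Proof of Proposition~\ref{inner} for $p\le11$]
By Lemma~\ref{off}, $(T,V)$ is listed in Theorem~\ref{FF}(b). Suppose that $b\in A_0\setminus T$. In the Lie type cases $b$ preserves the highest weight of $V$, since it is $F$-linear, and outer diagonal automorphisms have order prime to $p$. Also, $3.\Alt_6$ and $\Alt_7$ are self-normalizing in $\GL_3(4)$ and $\GL_4(2)$. This leaves three cases, all with $p=2$.

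\emph{Case 1: $T=G_2(2)'$.} The group $\AGL_6(2)\le\GL_7(2)$ has no element of order $16$, contrary to Lemma~\ref{off}(b).

\emph{Case 2: $T=\Omega^\pm_{2n}(q)$ on its natural module.} Here $P$ consists of semisimilarities, and $b$ is an isometry. A nondegenerate quadratic space over $\F_q$ of even dimension at least $4$ has an odd number of singular points. So $P$ preserves a complete flag in a totally singular subspace $U$ such that the isometry group of $U^\perp/U$ is $\mathrm O_2^-(q)$, or $\mathrm O_2^+(q)$ with $q>2$, or $\mathrm O_4^+(2)\cong\Sym_3\wr C_2$. These groups are solvable and have no nontrivial normal $2$-subgroup. The group $L$ of semisimilarities preserving the flag is solvable, so $b\in O_2(L)$ by Proposition~\ref{coprime}. Hence $b$ acts trivially on $U^\perp/U$. It therefore lies in the unipotent radical of the stabilizer of the flag, which is contained in $T$. This is a contradiction.

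\emph{Case 3: $T=\Alt_n$ on the heart, $n\ge5$.} Here $P\le\Sym_n$ and $b$ is odd. Let $\Delta$ be an orbit of $P$ with $|\Delta|\ge4$, and choose a $P$-invariant partition of $\Delta$ into $4$-sets. The symmetric groups on the parts generate with $P$ a solvable group $L$, and $b\in O_2(L)$. So $[z,b]$ is a $2$-element for every $3$-cycle $z$ supported in a part. This forces $b$ to preserve each part and to be even on it. Thus $b$ is even on $\Delta$, and so $b$ interchanges the points of some orbit $\{\alpha,\beta\}$. If $P$ fixed a point $\gamma$, then $Q=\langle(\alpha\,\beta\,\gamma)\rangle$ would contradict Proposition~\ref{coprime}. So $n$ is even, and $V$ is the space of even-weight vectors modulo the all-ones vector.

Let $P$ have $r$ orbits. A vector fixed by $P$ modulo the all-ones vector defines a homomorphism $P\to\F_2$ which vanishes on the stabilizer of $\alpha$. There are two such homomorphisms, so $\dim C_V(P)\le(r+1)-1=r$. Lemma~\ref{off}(a) gives $|P|\ge2^{n-2-r}$.

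On the other hand, $P$ induces on any orbit $\Delta$ a group of order at most $2^{|\Delta|-1}$. Suppose that $|\Delta|=2^j\ge8$. A point stabilizer in the induced group is cyclic. It preserves each part of an invariant partition of $\Delta$ into four parts, because $D_8$ is not a section. So it has order at most $2^{j-2}$, and the induced group has order at most $2^{2j-2}\le2^{|\Delta|-4}$. This would give $|P|\le2^{n-r-3}$. Hence every orbit has length at most $4$. Then $P$ has exponent at most $4$ and $A$ has exponent at most $8$, contrary to Lemma~\ref{off}(b).

Thus $A_0\le T$. Suppose that $MI=\overline T$ with $M$ maximal. Since $A_0$ is cyclic, a generator acts on $\overline T/M$ as a single cycle. For $p=2$ this is an odd permutation, which is impossible. For odd $p$ the group $\overline T$ is classical in characteristic $p$. By Theorem~\ref{BL}, either $\overline T=\PSp_4(3)$ and the index is $27$, or $\overline T=\PSL_2(p)$. The first group has no element of order $27$. In the second case $|P|=p$ and $e=0$, contrary to Lemma~\ref{trans}(a).
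\end{proof}

\begin{proof}[Proof of Proposition~\ref{inner} for $p\ge13$]
Suppose that $b\in A_0\setminus T$. Then $p$ divides $|\Out(\overline T)|$, so $\overline T$ is of Lie type. If its characteristic is $p$, let $S$ be a $P$-invariant Sylow $p$-subgroup of $T$. The group $N_T(S)P$ is solvable, so $b$ centralizes $N_T(S)/S$ by Proposition~\ref{coprime}. But $b$ acts on this Cartan subgroup as a field automorphism of order at least $p$, hence nontrivially. So the characteristic is not $p$.

We claim that
\begin{equation}\label{claim}
\rk(b-1)^{p-3}\ge\rk(z-1)/p\quad\text{for some }z\in TP\setminus Z(T).
\end{equation}
If $b^p\ne1$, take $z=b^p$. If $b^p=1$, then by Lemma~\ref{HH} it suffices to find a $p'$-subgroup of $\overline T$ which $b$ normalizes without centralizing. If $b$ is not inner-diagonal, then it is conjugate to a field automorphism \cite[Prop.~4.9.1]{GLS}, and a maximal unipotent subgroup will do. Otherwise $b$ lies in $\mathrm{PGL}_n(q)$ or $\mathrm{PGU}_n(q)$ with $p\mid n$. If $b$ lies in a proper parabolic subgroup, we use its unipotent radical. If not, then $b$ centralizes no nontrivial unipotent element, so a matrix representing $b$ has distinct eigenvalues. Its $p$-th power is a scalar $c$, so $n=p$ and its characteristic polynomial is $t^p-c$. It is therefore conjugate to a map $v\mapsto yv^\sigma$ on the degree-$p$ extension of $\F_q$, respectively $\F_{q^2}$, where $\sigma$ generates the Galois group and $y$ is an element of norm $c$ in the torus of order $q^p-1$, respectively $q^p+1$. We use the Sylow subgroup of this torus for a primitive prime divisor of $q^p-1$, respectively $q^{2p}-1$. This proves \eqref{claim}.

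Let $\ell$ be the untwisted rank of $\overline T$ and $q$ its field parameter, so that Suzuki and Ree groups are defined over $\F_{q^2}$. Put $\lambda=\ell\log_2q$. Since $p$ divides $|\Out(\overline T)|$, there are two possibilities:
\begin{enumerate}
\item[(i)] $\overline T$ has a field automorphism of order $p$, so $\lambda\ge p$ and $\ell p\le2\lambda$;
\item[(ii)] $\overline T$ is linear or unitary with $\ell\ge p-1$ and $q\ge p-1$, so $\lambda\ge\max(43,p,3\ell)$.
\end{enumerate}
In particular $q\ge12$. The bounds of Landazuri and Seitz \cite{LS} then give $\dim V\ge(q^\ell-1)/2$, and the order formulas give $|\Aut(\overline T)|\le q^{4\ell^2}$. By Guralnick and Saxl \cite[\S\S3--5]{GS}, any nontrivial automorphism of $\overline T$ has $2\ell+4$ conjugates which generate a group containing $\overline T$. Since $T$ is perfect and $C_V(T)=0$, this gives $\rk(z-1)\ge(\dim V)/(2\ell+4)$. Combining these facts with \eqref{claim} and Lemma~\ref{trans}(a), we find
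\[
\frac{2^\lambda-1}{2}\le\dim V\le p(2\ell+4)e\le\frac{p(2\ell+4)\cdot4\ell\lambda}{\log_2p}.
\]
In case (i) we have $2\ell+4\le8\lambda/13$, so the right side is less than $1.4\lambda^3$. This is impossible for $\lambda\ge13$. In case (ii) the right side is less than $\lambda^4$, which is impossible for $\lambda\ge43$. Hence $A_0\le T$.

Suppose that $MI=\overline T$ with $M$ maximal of index $p^j$. By Theorem~\ref{BL}, $\overline T$ is $\Alt_{p^j}$, or $M_{23}$, or $\PSL_d(q)$ with $(q^d-1)/(q-1)=p^j$. If $\overline T=\Alt_{p^j}$ with $j\ge2$, then $P$ preserves a partition into $p$-sets. The alternating group on one part lifts to a quasisimple subgroup of $T$ whose distinct $P$-conjugates commute. The transitive group $A_0$ does not normalize it, contrary to Lemma~\ref{one}.

In the other cases $\Aut(\overline T)$ has cyclic Sylow $p$-subgroups. (For $\PSL_d(r^f)$ with $r$ prime, Zsigmondy's theorem shows that $p$ is a primitive prime divisor of $r^{fd}-1$.) By Lemma~\ref{trans}, $P=A_0=\langle b\rangle$ has order $p$ and $(b-1)^{p-3}=0$. So $j=1$, $P$ is a Sylow subgroup of $T$, and $N_T(P)/P$ is abelian, being cyclic modulo a central subgroup. By the Green correspondence \cite[\S10]{Alp}, the restriction of $V\otimes_F\overline{\F}_p$ to $N_T(P)$ is the sum of an indecomposable module and a projective module. The latter is zero, since $(b-1)^{p-1}=0$. On an indecomposable module for $N_T(P)$, the element $b$ has a single Jordan block \cite[\S6]{Alp}. Thus $\dim_FV\le p-3$.

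However, every nontrivial projective representation of $\overline T$ in characteristic $p$ has degree at least $p-2$. See \cite[Prop.~5.3.7]{KL} for $\Alt_p$, \cite{LS} for $\PSL_2(q)$, \cite{GT} for $\PSL_d(q)$ with $d\ge3$, and \cite{Jan} for $M_{23}$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prim} for affine groups]
Write $G=V\rtimes G_0$ and $W=V\rtimes W_0$, where $G_0=W_0A_0$ is irreducible on the $\F_p$-space $V$.

Suppose first that $\Mod_{16}\times C_2$ is not a section of $A$, so that $(V,A)$ is a configuration. Let $E$ be the product of the components of $G_0$ of order divisible by $p$. Since $O_p(G_0)=1$, the generalized Fitting subgroup $F^*(G_0)$ lies in the central product $EO_{p'}(G_0)$. By Propositions~\ref{coprime} and~\ref{inner}, every $b\in A_0$ acts on this product as an element of $E$ does. The centralizer of $F^*(G_0)$ in $G_0$ is a $p'$-group, so $b\in E$. Thus $E=(W_0\cap E)A_0$.

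If $W\ne G$, then $W_0\cap E$ lies in a maximal subgroup of $E$. This subgroup contains $Z(E)$ and has $p$-power index. So it is the preimage of a maximal subgroup of one simple factor of $E/Z(E)$, contrary to Proposition~\ref{inner}. Hence $W=G$.

In the remaining case $p=2$, the degree is exceptional, and $A$ is quasi-Hamiltonian. Here the permutability argument of \cite{KuZ,KZ} applies. Since $A=(A\cap W)A_0$, the group $A\cap W$ is transitive. If $U$ is a $W_0$-invariant subspace, then $U$ is the orbit of $0$ under $J:=A\cap UW_0$. As $A_0J=JA_0$, it is invariant under $A_0$ and hence under $G_0$. So $W_0$ is irreducible, and $W$ is primitive.
\end{proof}

\section{Covers with two different lists of monodromy groups}\label{ex}

In this section we prove Theorem~\ref{iff}. Call a transitive group $\Gamma$ \emph{ambiguous} if two maximal chains $(U_i)$ from a point stabilizer to $\Gamma$ give different multisets of abstract groups $U_i\dq U_{i-1}$.

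\begin{lemma}\label{up}
If some section of $A$ is a transitive subgroup of an ambiguous group $\Gamma$, then $A$ is a regular subgroup of an ambiguous group.
\end{lemma}

\begin{proof}
Let $A_1\le A$ map onto a transitive subgroup of $\Gamma$, and let $A_2$ be the preimage of a point stabilizer. Use transversals to identify the set $A$ with $A_2\times(A_1/A_2)\times(A/A_1)$. Left multiplication then embeds $A$ in the imprimitive wreath product $G=\Sym(A_2)\wr\Gamma\wr\Sym(A/A_1)$. The stabilizers $H_2\le H_1$ in $G$ of the blocks $A_2$ and $A_1$ satisfy $H_1\dq H_2\cong\Gamma$. Take the two chains between $H_2$ and $H_1$ supplied by $\Gamma$, and extend both in the same way.
\end{proof}

\begin{lemma}\label{make}
Let $\Gamma$ be primitive with a transitive subgroup $B$. Suppose that a proper subgroup $W$ contains a nontrivial normal subgroup of $\Gamma$ and satisfies $WB_x=\Gamma$. Then $\Gamma$ is ambiguous in its action on $\Gamma/W_x$, and $B$ is transitive in this action.
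\end{lemma}

\begin{proof}
We have $\Gamma_x=W_xB_x$, so $\Gamma=\Gamma_xB=W_xB$. A maximal chain through $\Gamma_x$ ends with the group $\Gamma\dq\Gamma_x\cong\Gamma$. Every group attached to a maximal chain through $W$ has order less than $|\Gamma|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iff}]
Theorem~\ref{main} shows that (1) implies (2). By Riemann's existence theorem, every transitive group is the monodromy group of a cover of $\mathbb{P}^1$ over $\C$. So by Lemma~\ref{up} it suffices to embed each of the following groups $B$ as a transitive subgroup of an ambiguous group.

\emph{A minimal non-nilpotent group.} Such a group is solvable, and we let it act regularly. A composition series gives only cyclic groups, while a chain through a non-normal maximal subgroup ends with a nonabelian group.

\emph{The group $J_p$.} For $p\le11$ let $\Gamma_0=\SL_2(p)$ act on $V=\F_p^2$. For $p\ge13$ let $\Gamma_0=\Sym_p$ act on its heart $V=\F_p^{p-2}$. In both cases $\Gamma_0$ is irreducible, has a subgroup $W_0$ of index $p$, and has a Sylow subgroup $C_p$ acting as a single Jordan block. Apply Lemma~\ref{make} to $\Gamma=V\rtimes\Gamma_0$, $W=V\rtimes W_0$ and $B=V\rtimes C_p$.

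\emph{The group $\Mod_{27}$.} Apply Lemma~\ref{make} to $\Gamma=\PGaL_2(8)$ on nine points, with $W=\PSL_2(8)$ and $B$ a Sylow $3$-subgroup. Here $|B_x|=3$ and $|W_x|=56$, so $WB_x=\Gamma$.

\emph{The group $\Mod_{16}\times C_2$.} Let $V$ be the ideal $(t)$ in $\F_2[t]/(t^5)$, and identify it with the group
\[
1+V=\langle1+t\rangle\times\langle1+t^3\rangle\cong C_8\times C_2.
\]
Let $B$ be generated by the multiplications by elements of $1+V$ and by the fifth-power map $b$. Then $B\cong\Mod_{16}\times C_2$ is transitive. On $V$ we have $b(v)=v+v^4=v+c(v)t^4$, where $c(v)$ is the coefficient of $t$ in $v$. So $B\le\AGL(V)$, and $b$ is also the linear part of multiplication by $1+t^3$.

The linear part of multiplication by $1+t$ cyclically permutes the basis $v_i=(1+t)^it$, where $0\le i\le3$. It therefore preserves the nondegenerate alternating form with $(v_i,v_j)=1$ for $i\ne j$. Since $t^4=\sum v_i$, we have $c(v)=(v,t^4)$, so $b$ is a symplectic transvection. Hence $B\le\Gamma:=V\rtimes\Sp_4(2)$. The transvections are conjugate and generate $\Sp_4(2)\cong\Sym_6$, so $b$ lies outside the index-$2$ subgroup $W=V\rtimes\Alt_6$. Lemma~\ref{make} applies once more.
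\end{proof}

\begin{remark}
Theorem~\ref{iff} concerns monodromy groups, and we do not claim that admissibility is necessary for uniqueness of the degrees and automorphism groups alone. Nilpotency is necessary for this, since in the first example above the two chains have different numbers of nonregular factors. It is not sufficient. For odd $p$, the group $C_p\wr C_p$ is transitive on the cosets of $H=\Sym_{p-1}^{\,p}$ in $G=\Sym_p\wr C_p$, and there are maximal chains from $H$ to $G$ of lengths $2$ and $p+1$.
\end{remark}

\end{document}
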